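\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{open problem}{Open problem}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}

\title{Dobbertin's Exponent is Optimal for Balancing a Bent Function Along a Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
How close can the nonlinearity of a balanced Boolean function in an even number $n$ of variables come to the bent bound? Dobbertin reached a gap of order $2^{n/4}$ by changing a bent function on one flat of dimension $n/2$. We prove that the exponent $1/4$ cannot be lowered by changing any bent function, in any way, on $2^{o(n)}$ such flats that are pairwise parallel or complementary. We also prove that, for almost all Maiorana--McFarland bent functions, every balanced function within distance $c2^{2n/3}/n$ has gap at least $c2^{n/6}/n$. Finally, a balanced function with $k$ absolute Walsh values has gap at least $c2^{n/(4k-2)}/n$. The proofs rest on an inequality valid for every balanced function, which says that its Walsh spectrum cannot be nearly flat outside a small set. We obtain it by decoding the function one binary digit at a time in Reed--Muller codes. An exponential gap for all balanced functions is not proved.
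\end{abstract}

\section{Introduction}

Balancedness and high nonlinearity are two basic requirements on the Boolean functions in symmetric ciphers, and they conflict \cite{Car}. For $n=2m$ variables the largest nonlinearity is $2^{n-1}-2^{m-1}$. It is attained only by bent functions \cite{Rothaus}, none of which is balanced. For a balanced function $f$ we write
\[
nl(f)=2^{n-1}-2^{m-1}-\frac{D(f)}{2},
\]
and call $D(f)$ the {\em gap} of $f$. The problem is to find the least possible gap.

Dobbertin \cite{Dobbertin} took a bent function that is constant on an $m$-dimensional flat and replaced the constant by a balanced function (see also \cite{Seberry}). This gives $D(f)\le 2\cdot 2^{n/4}$. He determined the best gap within this construction, and conjectured that no balanced function does better. Changing a bent function in comparatively few positions has since been a standard way to obtain balanced and resilient functions of high nonlinearity (see e.g., \cite{Maitra,Maity,Tang,Zhang}). In odd dimension, Schmidt \cite{Schmidt} proved that balanced functions meet the covering radius bound asymptotically.

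Lower bounds on the gap are harder to obtain. Divisibility gives $D(f)\ge 4$ for $n\ge4$. Recently, Lou, Xu and Wang \cite{Lou} proved that the least gap for $n=8$ is 8, as Dobbertin predicted, and asked whether $D(f)\ge 8$ for all even $n\ge 8$. Their proof plays congruences of the Walsh spectrum modulo 16 against Parseval's identity. The conjecture, however, predicts a gap that is exponential in $n$.

In this paper, we use congruences modulo powers of two of size up to $2^{m+1}$, and prove the following exponential lower bounds. Here $f$ is balanced and $c>0$ is an absolute constant.
\begin{itemize}
\item If $f$ agrees with a bent function outside $s$ flats of dimension $m$, any two of them parallel or complementary, then $D(f)\ge c2^{n/4}/(ns^3)$ (Theorem~\ref{thm:flats}). So Dobbertin's exponent is optimal for $s=2^{o(n)}$. For any fixed number of flats in arbitrary position, the gap is still exponential (Corollary~\ref{cor:any}).
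\item For almost every Maiorana--McFarland bent function $g$, the inequality $D(f)\ge c2^{n/6}/n$ holds whenever $d(f,g)\le c2^{2n/3}/n$. Here the changed positions are arbitrary (Theorem~\ref{thm:random}).
\item If $|W_f|$ takes at most $k$ values, then $D(f)\ge c2^{n/(4k-2)}/n$ (Corollary~\ref{cor:few}). This follows from a power law for the Walsh spectrum of every balanced function (Theorem~\ref{thm:power}).
\end{itemize}
Each of these three bounds has a hypothesis on $f$. We do not prove that every balanced function has an exponential gap. Our bounds also lose polynomial factors, so they do not decide Dobbertin's exact formula.

The main outside tool is the optimal analysis of the Reed--Muller test by Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman \cite{BKSSZ}. Passing from divisibility of a spectrum to algebraic degree by Poisson summation goes back to Rothaus \cite{Rothaus}. Random flats were used to round Fourier coefficients by Gopalan et al.\ \cite{Gopalan}, and the sampling in Lemma~\ref{lem:count} is the method of Bruck and Smolensky \cite{Bruck}.

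Section~2 fixes the notation and recalls the facts we need. Section~3 proves the general inequality and then derives the three bounds. Section~4 concludes with some open problems.

\section{Preliminaries}

Throughout, $n=2m\ge 6$, $q=2^m$ and $N=2^n=q^2$. Let $B_n$ be the set of $n$-variable Boolean functions, and $d(f,g)$ the Hamming distance. The Reed--Muller code RM$(r,n)$ consists of the functions of algebraic degree at most $r$.

A {\em $j$-flat} is a coset $x+V$ of a $j$-dimensional subspace $V$ of $\F^n$, and $V$ is its {\em direction}. Two $m$-flats are {\em parallel} if their directions are equal, and {\em complementary} if their directions meet only in 0. Thus a family of $m$-flats is pairwise parallel or complementary exactly when its directions form a partial spread.

For a real function $a$ on $\F^n$, we write $\E a$ for its mean, $\E_C a$ for its mean over a set $C$, and $\|a\|_1=\sum_x|a(x)|$. The indicator of $C$ is $1_C$. The Fourier--Hadamard transform is
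\[
Ha(\omega)=\sum_{x\in\F^n}a(x)(-1)^{\omega\cdot x}.
\]
It satisfies $H^2=NI$, $|Ha|\le\|a\|_1$ and $\E[Ha\cdot Hb]=\sum_xa(x)b(x)$. For a subspace $Y$ and $x,\omega_0\in\F^n$, the Poisson summation formula reads
\begin{equation}\label{eq:poisson}
\sum_{\omega\in\omega_0+Y}Ha(\omega)(-1)^{\omega\cdot x}=|Y|\sum_{z\in x+Y^\perp}a(z)(-1)^{\omega_0\cdot(x+z)}.
\end{equation}
If $F$ is a flat, then $H1_F$ takes only the values $0$ and $\pm|F|$.

The Walsh transform of $f\in B_n$ is $W_f=H(-1)^f$, and $nl(f)=2^{n-1}-\frac12\max|W_f|$. The function $f$ is bent if $|W_f|=q$ everywhere, and balanced if $W_f(0)=0$.

For balanced $f$, put
\[
\lambda(\omega)=q-|W_f(\omega)|,\qquad D=D(f)=\max_\omega|W_f(\omega)|-q.
\]
We call $\lambda(\omega)$ the {\em deficit} at $\omega$. Then $-D\le\lambda\le q$, $\lambda(0)=q$ and $D\ge1$. We also write $W_f=\sigma(q-\lambda)$, where $\sigma$ takes values $\pm1$. Parseval's identity $\E(q-\lambda)^2=q^2$ is equivalent to
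\begin{equation}\label{eq:parseval}
\E\lambda^2=-2\,\E[\lambda(q-\lambda)].
\end{equation}

\begin{lemma}[Theorem 1 of \cite{BKSSZ}]\label{lem:test}
There is an absolute constant $0<\epsilon_1\le 1$ with the following property. Let $0\le r<n$, and let $\phi\in B_n$ have Hamming distance $w$ from RM$(r,n)$. Then $\phi$ has odd weight on a uniformly random $(r+1)$-flat with probability at least $\min\{2^{r-n}w,\epsilon_1\}$.
\end{lemma}

We fix $c_0=\epsilon_1/16$ and $c_1=c_0^2/100$. The letter $c$ denotes a sufficiently small absolute positive constant.

\section{Exponential lower bounds on the gap}

\subsection{A transform with small residues comes from a short vector}

We first show that if an integer transform is small modulo $2^j$, then it is congruent to the transform of a function of small norm. The next lemma extracts one binary digit.

\begin{lemma}\label{lem:digit}
Let $1\le j\le n$, and let $a,e$ be integer-valued functions with $e\equiv Ha\pmod{2^j}$. Suppose that $\beta=\E e^2\le 2c_02^j/n$. Then there are integer-valued functions $b,a',e'$ such that
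\[
e=Hb+2e',\qquad e'\equiv Ha'\pmod{2^{j-1}},
\]
\[
\|b\|_1\le2\beta,\qquad \E e'^2\le\Big(1+\frac1{2n}\Big)\frac\beta2.
\]
\end{lemma}
\proof Put $p=2^{1-j}$. Choose a subspace $Y$ of dimension $j-1$ and points $x,\omega_0$ uniformly and independently, and let
\[
X=p\sum_{\omega\in\omega_0+Y}e(\omega)(-1)^{\omega\cdot x}.
\]
By \eqref{eq:poisson} and the congruence for $e$, the number $X$ is an integer with the same parity as $\sum_{z\in x+Y^\perp}a(z)$. Averaging over $x$ and then over $\omega_0$ shows that $X^2$ has mean $p\beta$. Hence the Boolean function $a\bmod 2$ has odd weight on the random $(n-j+1)$-flat $x+Y^\perp$ with probability at most $p\beta$. Note that $p\beta\le4c_0/n<\epsilon_1$.

Let $\Omega$ be the set on which $a\bmod 2$ differs from a nearest word of RM$(n-j,n)$, and let $w=|\Omega|$. Lemma~\ref{lem:test} gives $2^{-j}w\le p\beta$. Therefore,
\[
w\le2\beta,\qquad pw\le\frac{8c_0}{n}\le\frac1{n+1}.
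\]
We now sharpen the first bound. The random flat contains a given point with probability $p$, and two given points with probability at most $p^2$. So it meets $\Omega$ in exactly one point with probability at least $pw(1-pw)$. In that case $a\bmod2$ has odd weight on it. Thus $pw(1-pw)\le p\beta$, and
\[
w\le\Big(1+\frac1n\Big)\beta.
\]

Let $b=\pm1_\Omega$, with the sign chosen so that $\E[e\cdot Hb]\ge0$. Every monomial of degree at most $n-j$ is the indicator of a flat of dimension at least $j$. Hence $a=b+a''+2a'$, where $a'$ is integer-valued and $a''$ is a sum of indicators of such flats. Since $Ha''\equiv0\pmod{2^j}$, the function $e'=(e-Hb)/2$ is integer-valued and congruent to $Ha'$ modulo $2^{j-1}$. Finally,
\[
\E e'^2\le\frac{\beta+w}{4}\le\Big(1+\frac1{2n}\Big)\frac\beta2,
\]
as required.
\endproof

\begin{proposition}\label{prop:round}
Let $1\le j\le n$, and let $a,e$ be integer-valued functions with $e\equiv Ha\pmod{2^j}$ and $\E e^2\le c_02^j/n$. Then there is an integer-valued function $b$ with
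\[
Ha\equiv Hb\pmod{2^j},\qquad \|b\|_1\le4n\,\E e^2.
\]
\end{proposition}
\proof Let $e_0=e$ and $\beta=\E e^2$. We apply Lemma~\ref{lem:digit} with the moduli $2^j,2^{j-1},\ldots,2$ in turn, obtaining $e_i=Hb_i+2e_{i+1}$ for $0\le i<j$. Each application is allowed, because by induction
\[
\E e_i^2\le\Big(1+\frac1{2n}\Big)^i2^{-i}\beta\le2^{1-i}\beta\le\frac{2c_02^{j-i}}{n}.
\]
Put $b=\sum_{i<j}2^ib_i$. Then $e=Hb+2^je_j$ and $\|b\|_1\le\sum_{i<j}2^i\cdot2^{2-i}\beta\le4n\beta$.
\endproof

\subsection{The Walsh spectrum cannot be nearly flat outside a small set}

\begin{lemma}\label{lem:energy}
If $f$ is balanced, then $\E\lambda^2>c_0q/n$.
\end{lemma}
\proof Suppose not. Let $a=(-1)^f-q1_{\{0\}}$. Since $\sigma q\equiv q\pmod{2q}$, we have
\[
Ha=W_f-q\equiv-\sigma\lambda\pmod{2q}.
\]
Proposition~\ref{prop:round} with $j=m+1$ gives an integer-valued $b$ with $W_f-q\equiv Hb\pmod{2q}$ and $\|b\|_1\le4c_0q<q$. At $\omega=0$ this says $Hb(0)\equiv q\pmod{2q}$, which is impossible as $|Hb(0)|<q$.
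\endproof

The main inequality shows that a comparable amount of energy remains after a small set of Walsh coefficients is discarded.

\begin{proposition}\label{prop:main}
Let $f\in B_n$ be balanced. Let $A$ be a set of at most $N/8$ points at which $|W_f|\le q$, and put
\[
\theta=\frac{|A|+q}{N},\qquad \beta=\frac1N\sum_{\omega\notin A}\big(|W_f(\omega)|-q\big)^2.
\]
Then $\theta\beta\ge c_1/n^2$.
\end{proposition}
\proof Assume that $\theta\beta<c_1/n^2$. Since $1/q\le\theta\le1/4$, there is an integer $j$ with
\[
\frac1{4\theta}<2^j\le\frac1{2\theta},\qquad 1\le j<m.
\]
Let $e(\omega)$ be the residue of $W_f(\omega)$ modulo $2^j$ in the interval $(-2^{j-1},2^{j-1}]$. Then $e\equiv-\sigma\lambda\pmod{2^j}$. Hence $|e|\le|\lambda|$, and $e=-\sigma\lambda$ wherever $|\lambda|<2^{j-1}$.

We first bound $e$ on $A$. Fix $\omega\in A$, choose a $j$-dimensional subspace $Y$ and a point $x$ uniformly and independently, and let
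\[
G=\sum_{y\in Y,\ \omega+y\notin A}e(\omega+y)(-1)^{y\cdot x}.
\]
A given nonzero vector lies in $Y$ with probability at most $2^j/N$. So $G^2$ has mean at most $2^j\beta$. For the same reason, with probability at least $1-2^j\theta\ge1/2$ the flat $\omega+Y$ meets $A$ only in $\omega$. In that event \eqref{eq:poisson} gives $e(\omega)\equiv-G\pmod{2^j}$, and so $|e(\omega)|\le|G|$. Therefore $e(\omega)^2\le2^{j+1}\beta$ on $A$, and
\[
\E e^2\le\beta+\theta2^{j+1}\beta\le2\beta<\frac{8c_12^j}{n^2}\le\frac{c_02^j}{n}.
\]

By Proposition~\ref{prop:round}, there is an integer-valued $b$ with $e\equiv Hb\pmod{2^j}$ and $\|b\|_1\le8n\beta<2^{j-1}$. This bound forces $e=Hb$. Consequently,
\begin{equation}\label{eq:corr}
\E[W_f\,e]=\sum_x(-1)^{f(x)}b(x)\le8n\beta.
\end{equation}

Next we compare $W_f\,e$ with $-\lambda(q-\lambda)$. They are equal where $|\lambda|<2^{j-1}$. Where $|\lambda|\ge2^{j-1}$, they differ by at most $2|\lambda|(q+|\lambda|)\le6q2^{-j}\lambda^2$. On $A$ we use instead $-\lambda(q-\lambda)\le0\le W_f\,e+q|e|$. Thus \eqref{eq:parseval}, \eqref{eq:corr} and the Cauchy--Schwarz inequality give
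\begin{eqnarray*}
\E\lambda^2&\le&16n\beta+12q2^{-j}\beta+2q\,\E[1_A|e|]\\
&\le&16n\beta+48q\theta\beta+2q\sqrt{2\theta\beta}.
\end{eqnarray*}
Since $\beta\le q\theta\beta<c_1q/n^2$, we obtain
\[
\E\lambda^2\le\big(64c_1+2\sqrt{2c_1}\big)\frac qn\le\frac{c_0q}{n},
\]
contrary to Lemma~\ref{lem:energy}.
\endproof

For Dobbertin's functions, the set $A=\{\omega:\lambda(\omega)>D\}$ has at most $q$ points and $\beta\le D^2\le4q$. So Proposition~\ref{prop:main} is sharp up to a factor of order $n^2$.

\subsection{The exponent $1/4$ is optimal along a spread}

Let $g\in B_n$ be bent and $f\in B_n$ balanced. In this subsection and the next, we write
\[
t=(-1)^g-(-1)^f,\qquad \tau=Ht=W_g-W_f,\qquad \gamma=W_g/q.
\]
Thus $\gamma$ takes values $\pm1$, and $(-1)^gt$ takes values 0 and 2.

\begin{lemma}\label{lem:onesided}
We have $\gamma\tau\ge-D$, $|\lambda|\le|\tau|$ and $\E|\tau|\le2d(f,g)/q+2D$.
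\end{lemma}
\proof The first claim follows from $\gamma\tau=q-\gamma W_f$, and the second from the triangle inequality. By the first claim, $|\tau|\le\gamma\tau+2D$. It remains to note that $\E[\gamma\tau]=\frac1q\sum_x(-1)^{g(x)}t(x)=2d(f,g)/q$.
\endproof

Now suppose that $f=g$ outside distinct $m$-flats $F_i=x_i+V_i$, $1\le i\le s$. Let $1\le\rho\le m$ be such that
\begin{equation}\label{eq:sep}
\dim(V_i\cap V_l)\le m-\rho\quad\mbox{whenever }V_i\ne V_l.
\end{equation}
Put $\kappa=2^{m-\rho}$ and $K=2s+2D$. By Lemma~\ref{lem:onesided}, $\E|\tau|\le K$.

\begin{proposition}\label{prop:local}
There is a set $B$ of at most $4s^2q$ points outside which $|\tau|\le11s^2\kappa K$.
\end{proposition}
\proof Let $\tau_i=H(t1_{F_i})$ and $\chi_i(\omega)=(-1)^{\omega\cdot x_i}$. By \eqref{eq:poisson}, $\tau_i=u_i\chi_i$, where $u_i(\omega)$ is the mean of $\tau\chi_i$ over $\omega+V_i^\perp$. So $u_i$ is constant on the cosets of $V_i^\perp$, and $\E|u_i|\le K$. The function $\sum_it1_{F_i}-t$ has $\|\cdot\|_1$-norm at most $2\sum_{i<l}|F_i\cap F_l|\le s^2\kappa$. Hence
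\begin{equation}\label{eq:split}
\Big|\tau-\sum_{i=1}^s\tau_i\Big|\le s^2\kappa.
\end{equation}

Fix one of the directions $V$ and a coset $C$ of $V^\perp$. Let $I=\{i:V_i=V\}$ and $\phi=\sum_{i\in I}\tau_i$, and let $\alpha$ be the largest of the constant values of $|u_i|$ on $C$, for $i\in I$. The characters $\chi_i$ with $i\in I$ are orthogonal on $C$, because the flats $F_i$ are distinct cosets of $V$. Therefore,
\[
\alpha\le\E_C|\phi|.
\]
For $l\notin I$, the mean of $|u_l|$ over $C$ equals its mean over $C+V_l^\perp$. This set is a coset of $(V\cap V_l)^\perp$, so it has at least $N/\kappa$ points. Hence $\E_C|u_l|\le\kappa K$, and by \eqref{eq:split},
\[
\E_C|\tau-\phi|\le s\kappa K+s^2\kappa\le2s\kappa K.
\]
Lemma~\ref{lem:onesided} gives $\gamma\phi\ge-D-|\tau-\phi|$, and so $|\phi|\le\gamma\phi+2D+2|\tau-\phi|$. Writing $\eta_i(C)=\E_C[\gamma\chi_i]$ and averaging over $C$, we get
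\begin{equation}\label{eq:alpha}
\alpha\le\alpha\sum_{i\in I}|\eta_i(C)|+5s\kappa K.
\end{equation}

Call $C$ {\em exceptional} if $\sum_{i\in I}|\eta_i(C)|>1/2$. By \eqref{eq:poisson}, the modulus of $H((-1)^g1_{F_i})$ equals $q|\eta_i(C)|$ on $C$. Parseval's identity then gives $\sum_C\eta_i(C)^2=1$ for each $i\in I$, the sum being over the cosets of $V^\perp$. An exceptional coset has $\sum_{i\in I}\eta_i(C)^2>1/(4|I|)$, so there are at most $4|I|^2$ of them.

Let $B$ be the union of the exceptional cosets for all the directions. Then $|B|\le4s^2q$. Outside $B$, \eqref{eq:alpha} gives $|u_i|\le10s\kappa K$ for every $i$, and \eqref{eq:split} finishes the proof.
\endproof

\begin{theorem}\label{thm:flats}
Let $f\in B_n$ be balanced. Suppose that $f$ agrees with a bent function outside $s$ flats of dimension $m$ whose directions satisfy \eqref{eq:sep}. Then
\[
D(f)\ge\frac{c\,2^{\rho/2}}{ns^3}.
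\]
In particular, if the flats are pairwise parallel or complementary, then
\[
nl(f)\le2^{n-1}-2^{n/2-1}-\frac{c\,2^{n/4}}{2ns^3}.
\]
\end{theorem}
\proof If $s^2>q/32$, the bound follows from $D\ge1$. Otherwise, take $B$ from Proposition~\ref{prop:local} and let $A=\{\omega\in B:\lambda(\omega)\ge0\}$. Then $|A|\le N/8$. On $B\setminus A$ we have $\lambda^2\le D^2$, and outside $B$ we have $\lambda^2\le11s^2\kappa K|\tau|$. In the notation of Proposition~\ref{prop:main},
\[
\theta\le\frac{5s^2}{q},\qquad\beta\le11s^2\kappa K^2+D^2\le12s^2\kappa K^2.
\]
Since $\kappa/q=2^{-\rho}$ and $K\le4sD$, that proposition gives
\[
\frac{c_1}{n^2}\le60s^4K^22^{-\rho}\le960s^6D^22^{-\rho}.
\]
This is the first claim, and the second is the case $\rho=m$.
\endproof

Dobbertin's construction has $s=1$ and gap at most $2\cdot2^{n/4}$. So, for any bound $2^{o(n)}$ on the number of pairwise parallel or complementary flats, the least gap is $2^{n/4+o(n)}$.

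Theorem~\ref{thm:flats} also covers concatenations, with no bent function given in advance. Let $f(x,y)$ be balanced, with $x,y\in\F^m$, and affine in $x$ for all but $s\ge1$ values of $y$. If two of the affine pieces have the same linear part $u$, then $W_f(u,w)^2$ has mean at least $2q^2$ over $w$, and $D\ge(\sqrt2-1)q$. Otherwise the affine pieces extend to a Maiorana--McFarland bent function. In both cases $D\ge c2^{n/4}/(ns^3)$.

\begin{corollary}\label{cor:any}
If a balanced $f\in B_n$ agrees with a bent function outside $s$ arbitrary $m$-flats, then $D(f)\ge c\,2^{m/9^s}/(ns)$.
\end{corollary}
\proof Put $\mu=m/9^s$. We may assume that $s\le2^\mu$, since $D\ge1$. Suppose that after $i$ steps the changed positions are covered by at most $2^\nu$ flats of dimension $m$ with at most $s-i$ directions, where $\nu=9^i\mu$. Let $\rho\le m$ be as large as \eqref{eq:sep} allows.

If $\rho\ge8\nu$, then Theorem~\ref{thm:flats} gives $D\ge c2^\nu/n$, and we are done. This happens at the latest when one direction remains, since then $\rho=m\ge8\nu$. If $\rho<8\nu$, choose directions $V\ne V'$ with $\dim(V\cap V')=m-\rho$, and cover each flat of direction $V'$ by $2^\rho$ flats of direction $V$. This leaves at most $2^{9\nu}$ flats and one direction fewer, so the process continues with step $i+1$.
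\endproof

\subsection{The gap is exponential near almost every Maiorana--McFarland function}

We now put no condition on the shape of the changed set. For a permutation $\pi$ of $\F^m$ and $h\in B_m$, let
\[
g_h(x,y)=x\cdot\pi(y)\oplus h(y).
\]
With $y_u=\pi^{-1}(u)$, the Walsh transform of this bent function is $q\gamma$, where
\begin{equation}\label{eq:mm}
\gamma(u,w)=(-1)^{h(y_u)+w\cdot y_u}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $K\ge1$ and $M=\lceil16nK^2\rceil$. There are at most $2^{(n+2)M}$ integer-valued functions $t$ on $\F^n$ with $\E|Ht|\le K$.
\end{lemma}
\proof Let $\tau=Ht$. Define a random function as follows. For each $\omega$, it equals $x\mapsto K\,\mathrm{sgn}(\tau(\omega))(-1)^{\omega\cdot x}$ with probability $|\tau(\omega)|/(KN)$. With the remaining probability it is zero. Its expectation is $t$.

By Hoeffding's inequality, the average of $M$ independent copies differs from $t$ at a given point by at least $1/2$ with probability at most $2e^{-M/(8K^2)}<1/N$. So $t$ is obtained by rounding some such average, and there are at most $(2N+1)^M$ averages.
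\endproof

\begin{theorem}\label{thm:random}
Fix a permutation $\pi$ of $\F^m$. For all $h\in B_m$ except a fraction of at most $2^{-c2^{n/3}}$, every balanced $f\in B_n$ with $d(f,g_h)\le c\,2^{2n/3}/n$ satisfies
\[
D(f)\ge\frac{c\,2^{n/6}}{n}.
\]
\end{theorem}
\proof Let $c_2=(c_0/48)^{1/3}$ and $K=c_22^{n/6}/n$. Take $M$ as in Lemma~\ref{lem:count}, and put $R=2(n+2)M$. We show that, outside a fraction $2^{-R/2}$ of the functions $h$, no balanced $f$ has both $d(f,g_h)\le Kq/4$ and $D\le K/4$. This is clear if $K<4$, so let $K\ge4$. Then
\[
32c_2^22^{n/3}\le R\le46n^2K^2,
\]
and the theorem will follow with $c\le\min\{c_2/4,16c_2^2\}$.

Let $t$ be integer-valued, with $\tau=Ht$ and $\E|\tau|\le K$. Call $u\in\F^m$ {\em large} for $t$ if $|\tau(u,w)|>K$ for some $w$. By \eqref{eq:mm}, the condition $\gamma\tau\ge-K$ determines $h(y_u)$ for every large $u$. So if $t$ has more than $R$ large points, this condition holds for at most a fraction $2^{-R}$ of all $h$. By Lemma~\ref{lem:count}, discarding a fraction $2^{-R/2}$ of the functions $h$ excludes all such $t$ at once.

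Let $h$ be one of the remaining functions, and suppose that $f$ is balanced with $d(f,g_h)\le Kq/4$ and $D\le K/4$. Take $t=(-1)^{g_h}-(-1)^f$. Lemma~\ref{lem:onesided} gives $\E|\tau|\le K$ and $\gamma\tau\ge-K$. Hence $t$ has at most $R$ large points.

If $u$ is not large, then $|\tau(u,w)|\le K<q$ for all $w$, and so $\lambda(u,w)=\gamma(u,w)\tau(u,w)$. By \eqref{eq:mm},
\[
\frac1q\sum_w\lambda(u,w)=\sum_x(-1)^{g_h(x,y_u)}t(x,y_u)\ge0.
\]
Thus the mean of $-2\lambda(q-\lambda)$ over $w$ is at most $2K^2$. For large $u$ we use the pointwise bound $-2\lambda(q-\lambda)\le2D(q+D)\le Kq$. By \eqref{eq:parseval},
\[
\E\lambda^2\le2K^2+\frac Rq\cdot Kq\le48n^2K^3=\frac{c_0q}{n},
\]
contrary to Lemma~\ref{lem:energy}.
\endproof

\subsection{The deficits of every balanced function obey a power law}

Our last theorem has no hypothesis beyond balancedness.

\begin{theorem}\label{thm:power}
Let $f\in B_n$ be balanced with gap $D$, and let $T\ge D$. Then
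\[
\frac{c_1N}{4n^2DT}-q\ \le\ \big|\{\omega:|W_f(\omega)|<q-T\}\big|\ \le\ \frac{3DN}{T}.
\]
\end{theorem}
\proof Let $\lambda_+$ and $\lambda_-$ be the positive and negative parts of $\lambda$. Parseval's identity gives
\[
q\,\E\lambda_+\le\E[\lambda_+(2q-\lambda_+)]=\E[\lambda_-(2q+\lambda_-)]\le D(2q+D).
\]
Since also $\lambda_+\le q$, it follows that
\begin{equation}\label{eq:l1}
\E\lambda_+\le3D,\qquad\E|\lambda|\le4D.
\end{equation}
The upper bound is now Markov's inequality. For the lower bound, let $A=\{\omega:\lambda(\omega)>T\}$. We may assume that $|A|\le N/8$. Outside $A$ we have $|\lambda|\le T$, so $\beta\le4DT$ in Proposition~\ref{prop:main}. Hence $(|A|+q)/N\ge c_1/(4n^2DT)$.
\endproof

In particular, taking $T=D$, a balanced function with gap at most $2^{(1/4-\epsilon)n}$ must have at least $2^{(1/2+2\epsilon-o(1))n}$ Walsh coefficients of absolute value less than $q-D$. Dobbertin's functions have at most $2^{n/2}$.

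\begin{corollary}\label{cor:few}
If $f\in B_n$ is balanced and $|W_f|$ takes at most $k$ values, then
\[
D(f)\ge\frac{c\,2^{n/(4k-2)}}{n}.
\]
\end{corollary}
\proof We may assume that $D<q$. Let $T_1<\cdots<T_l=q$ be the values of $\lambda$ greater than $D$, and put $T_0=D$. Since $-D$ is also a value of $\lambda$, we have $l\le k-1$.

By \eqref{eq:l1}, the set $\{\lambda>T_{i-1}\}=\{\lambda\ge T_i\}$ has at most $3DN/T_i$ points. Moreover, $q\le DN/T_i$. So Theorem~\ref{thm:power} with $T=T_{i-1}$ gives
\[
\frac{c_1}{4n^2DT_{i-1}}\le\frac{4D}{T_i}.
\]
That is, $T_i\le L^2T_{i-1}$, where $L=4nD/\sqrt{c_1}\ge D$. Therefore $q\le L^{2k-1}$, which is the claim.
\endproof

For example, a balanced function with a five-valued spectrum $\{0,\pm w_1,\pm w_2\}$ has gap at least $c2^{n/10}/n$.

\section{Conclusion and open problems}

We showed that changing a bent function on $2^{o(n)}$ pairwise parallel or complementary $m$-flats cannot produce a balanced function with gap below $2^{n/4-o(n)}$, which matches Dobbertin's exponent. We also obtained exponential gaps near almost all Maiorana--McFarland functions, and for spectra with few values.

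By Theorem~\ref{thm:power}, a balanced function with gap $2^{o(n)}$ would have, up to a factor $2^{o(n)}$, about $N/T$ deficits exceeding $T$ for every $T$ between $D$ and $q/2$. We have not been able to rule out such a spectrum in general. The following questions remain.

\begin{open problem}
Is there a constant $c>0$ such that every balanced $f\in B_n$ has $D(f)\ge2^{cn}$? Is the least gap $2^{n/4+o(n)}$?
\end{open problem}

\begin{open problem}
Does $D(f)\ge2^{n/4-o(n)}$ hold for $2^{o(n)}$ flats of dimension $m$ in arbitrary position?
\end{open problem}

\begin{open problem}
Does the conclusion of Theorem~\ref{thm:random} hold for every bent function?
\end{open problem}

\end{document}
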